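\documentclass[11pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\def\O{{\cal O}}
\def\B{{\cal B}}
\def\w{\dot{w}}
\def\ud{\dot{u}}
\def\rk{{\rm rk}}
\def\Pf{\noindent{\bf Proof. }}
\def\done{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical conjugacy classes and lines in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field
of any characteristic. We give a short proof of Carnovale's theorems that a
spherical conjugacy class $\O$ of $G$ meets only Bruhat cells of involutions,
and that $\dim\O=\ell(w)+\rk(1-w)$ when $\O\cap BwB$ is dense in $\O$. Both
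follow from one computation on a projective line in the flag variety, combined
for the second with Steinberg's bound on the dimension of a Springer fibre.
The converses come with the proof. No classification, no case analysis of root
systems and no Lie algebra is used.
\end{abstract}

\section*{Introduction}

The orbits of a Borel subgroup $B$ on a symmetric space can be reached from
the closed ones by applying minimal parabolic subgroups, one at a time.
Richardson and Springer \cite{RS} showed that every step which raises the
dimension is recorded by a step among the twisted involutions of the Weyl group
$W$, and they obtained in this way the dimension of each orbit. A conjugacy
class $\O$ with a dense $B$-orbit, that is, a spherical class, need not be
symmetric. Nevertheless, Cantarini, Carnovale and Costantini \cite{ccc} found
that over ${\mathbb C}$ these classes are characterized by the formula
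$$\dim\O=\ell(w)+\rk(1-w),$$
where $BwB$ is the Bruhat cell meeting $\O$ densely. Their proof relies on
a classification of the spherical classes.

Carnovale \cite{gio} proved the formula for simple groups in zero or odd good
characteristic, without the classification. She first showed that a spherical
class meets only cells of involutions, using Springer's subexpressions
\cite{montreal} and Knop's action of $W$ on the set of $B$-orbits \cite{knop}.
She then computed the stabilizer of a generic point by a long inspection of
each root system. The converse of the statement on involutions was proved in
\cite{gio2}, again with a case analysis. In \cite{gio3} the first step was
shortened, with the same tools, and the results were extended to twisted
classes. Costantini \cite{cost1,cost2} treated the remaining characteristics by
classifying the spherical classes there.

In characteristic zero Lu \cite{lu} found a very short proof of the formula,
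valid for twisted classes as well. It requires a nondegenerate Killing form
and the separability of the orbit maps of both $G$ and $B$. As she points out,
it does not replace the argument of \cite{gio} in positive characteristic.

The purpose of this paper is to give one short proof for all characteristics.
The statements are known from the work just cited; what we offer is the
argument. Let $G$ be connected and reductive, fix $g\in\O$, and attach to each
point $x\in G/B$ the relative position $\phi(x)\in W$ of $x$ and $gx$. On a
fibre of the projection from $G/B$ to $G/P$, with $P$ a minimal parabolic
subgroup, the function $\phi$ can behave in only three ways. Two of them
preserve the property of being an involution. Starting from the fixed points of
$g$, we show that the third never occurs for a spherical class.

\smallskip

\noindent{\bf Theorem 1} {\em If a spherical conjugacy class of $G$ meets
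$BwB$, then $w^2=1$.}

\smallskip

The point of our proof of the formula is that the generic stabilizer need not
be computed. Once the third behaviour is excluded, each fibre $\phi^{-1}(w)$,
$w\neq1$, is covered by lines through an earlier fibre. The dimension grows by
at most $1$ at each step, while $\ell(w)+\rk(1-w)$ grows by exactly $2$. The
first fibre is the Springer fibre of $g$, whose codimension is at least
$\frac12\dim\O$ by a classical inequality of Steinberg. At the dense fibre this
gives $\dim\O\leq\ell(w)+\rk(1-w)$, and the opposite inequality is elementary.

\smallskip

\noindent{\bf Theorem 2} {\em Let $\O$ be a conjugacy class of $G$ and let
$\O\cap BwB$ be dense in $\O$. Then $\O$ is spherical if and only if it meets
only cells of involutions, if and only if $\dim\O=\ell(w)+\rk(1-w)$. In this
case $\O\cap BwB$ is the dense $B$-orbit.}

\smallskip

Theorems 1 and 2 contain the two main theorems of \cite{gio} and the main
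theorem of \cite{gio2}. We use three earlier results: the finiteness of the
number of $B$-orbits, Steinberg's inequality, and the elementary inequality
from \cite{ccc}. Each has a proof of a few lines, which we include. The paper
therefore depends only on the basic theory of reductive groups, as in
\cite{springer}.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic
and $G$ is a connected reductive group over $k$. We fix a Borel subgroup $B=TU$
with maximal torus $T$ and unipotent radical $U$. We write $\Delta$ for the
simple roots, $W$ for the Weyl group, $\ell$ for its length function and $\w$
for a representative of $w\in W$. The identity counts as an involution. We put
$$d(w)=\ell(w)+\rk(1-w),$$
the rank being taken in the reflection representation.

The flag variety is $\B=G/B$, and $N$ is its dimension. The group
$U_w=U\cap\w U\w^{-1}$ has dimension $N-\ell(w)$, and $B\cap\w B\w^{-1}=TU_w$.
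The centralizer $T^w$ of $\w$ in $T$ has codimension $\rk(1-w)$. Recall that
$BwBw'B=Bww'B$ whenever $\ell(ww')=\ell(w)+\ell(w')$.

For a simple reflection $s$ let $P_s=B\cup BsB$. The projection
$\pi_s\colon\B\to G/P_s$ is a $G$-equivariant ${\mathbb P}^1$-bundle, and we
call its fibres {\em $s$-lines}. For $Y\subset\B$ let
$$Y^s=\pi_s^{-1}(\pi_s(Y))$$
be the union of the $s$-lines meeting $Y$. If $Y$ is closed or irreducible,
then so is $Y^s$. Since $B$ and the $P_s$ generate $G$,
\begin{equation}\label{all}
\mbox{if $Y\neq\emptyset$ and $Y^s=Y$ for every simple reflection $s$, then
$Y=\B$.}
\end{equation}

We fix a conjugacy class $\O$ and an element $g\in\O$. The centralizer of $g$
is denoted by $H$, and its identity component by $H^\circ$.

\begin{definition}
The class $\O$ is {\em spherical} if $B$, acting by conjugation, has a dense
orbit in $\O$.
\end{definition}

The next lemma is a case of the finiteness theorem of Brion and Vinberg
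\cite{Bri,Vin}. For positive characteristic, and for the method of proof, see
\cite[\S 2]{knop}.

\begin{lemma}\label{finite}
If $\O$ is spherical, then $H$ has finitely many orbits in $\B$.
\end{lemma}
\Pf The preimage of the open $B$-orbit under $h\mapsto h^{-1}gh$ is an open
$(H,B)$-double coset. So $H$, and hence $H^\circ$, has a dense orbit in $\B$.
We show by descending induction on $\dim Y$ that the same holds in every closed
irreducible $H^\circ$-stable subset $Y$ of $\B$. If $Y\neq\B$, then $Y^s\neq Y$
for some $s$ by \eqref{all}. Thus $\dim Y<\dim Y^s=\dim\pi_s(Y)+1$, so that
$\dim Y=\dim\pi_s(Y)$. By induction $Y^s$ has a dense $H^\circ$-orbit, and so
has its image $\pi_s(Y)$. An orbit in $Y$ lying over the latter has dimension
$\dim Y$, so it is dense. The lemma follows by removing the dense orbit from
$\B$ and repeating with the irreducible components of what is left.\done

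\section{Lines and Bruhat cells}

Define $\phi\colon\B\to W$ by
$$\phi(hB)=w\quad\mbox{if}\quad h^{-1}gh\in BwB,$$
and put $\B_w=\phi^{-1}(w)$. The sets $\B_w$ are locally closed and $H$-stable,
and $\B_w$ is nonempty exactly when $\O$ meets $BwB$. The set $\B_1$ consists
of the fixed points of $g$. It is closed, and it is nonempty because $g$ lies in
a Borel subgroup.

The following lemma is a form of the reduction of Deligne and Lusztig
\cite[proof of Theorem 1.6]{DL}. For its use with conjugacy classes see
\cite{EG,he}.

\begin{lemma}\label{line}
Let $s=s_\alpha$ be a simple reflection and let $\Lambda$ be an $s$-line. Then
$\phi(\Lambda)$ lies in one double coset of $\langle s\rangle$ in $W$. If $u$ is
the shortest element of this double coset, one of the following holds.
\begin{enumerate}
\item[{\rm I}] $u\alpha=\alpha$, so that $su=us$, and
$u\in\phi(\Lambda)\subset\{u,su\}$.
\item[{\rm II}] $\ell(sus)=\ell(u)+2$. The value of $\phi$ is $u$ at one point
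of $\Lambda$ and $sus$ at all others.
\item[{\rm III}] $\ell(sus)=\ell(u)+2$. There are distinct points
$a,b\in\Lambda$ with $\phi(a)=us$ and $\phi(b)=su$, and the value at all other
points is $sus$.
\end{enumerate}
In case {\rm III} neither $us$ nor $su$ is an involution.
\end{lemma}
\Pf Put $P=P_s$, write $\Lambda=hP/B$ and let $y=h^{-1}gh$. For $q\in P$, the
value $\phi(hqB)$ is given by the cell containing $q^{-1}yq$. This element lies
in $PyP$, which proves the first assertion and shows that $y\in P\ud P$.
Changing $h$ within $hP$, we may assume that $y=\ud p$ with $p\in P$. By
minimality of $u$ we have $su>u$ and $us>u$. In particular $u\alpha$ is positive.

Suppose $u\alpha=\alpha$. Then the double coset is $\{u,su\}$, and we must show
that the value $u$ is taken. Let $L$ be the Levi subgroup of $P$ containing $T$
and let $B_L=B\cap L$. Both groups are normalized by $\ud$. Write $p=cn$ with
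$c\in L$ and $n$ in the unipotent radical of $P$. The automorphism
$mB_L\mapsto\ud cm\ud^{-1}B_L$ of $L/B_L\cong{\mathbb P}^1$ has a fixed point
$mB_L$. For this $m$ we have $m^{-1}\ud cm\in B_L\ud$, and therefore
$$m^{-1}ym=(m^{-1}\ud cm)(m^{-1}nm)\in BuB.$$
This is case I.

Suppose $u\alpha\neq\alpha$. Then $su\alpha$ is positive, so
$\ell(sus)=\ell(u)+2$. Hence
$$q^{-1}yq=q^{-1}\cdot\ud\cdot pq\in Bs^{i}us^{j}B,\qquad i,j\in\{0,1\},$$
where $i=0$ exactly when $qB=B$, and $j=0$ exactly when $qB=p^{-1}B$. Put
$a=hB$ and $b=hp^{-1}B$. We are in case II if $a=b$ and in case III otherwise.

Finally, if $us$ or $su$ is an involution then $sus=u^{-1}$, which is impossible
when $\ell(sus)=\ell(u)+2$.\done

\begin{theorem}\label{involutions}
If $\O$ is spherical, then every value of $\phi$ is an involution.
\end{theorem}
\Pf By Lemma \ref{finite} there is a largest closed $H$-stable subset $Y$ of
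$\B$ on which all values of $\phi$ are involutions. It contains $\B_1$, so it is
not empty. By \eqref{all} it suffices to show that $Y^s=Y$ for each simple
reflection $s$. As $Y^s$ is closed and $H$-stable, we only need to check that
$\phi(\Lambda)$ consists of involutions for each $s$-line $\Lambda$ containing a
point $x\in Y$.

In case I we have $(su)^2=u^2$, and in case II the two values are conjugate. So
in these cases all values on $\Lambda$ are involutions, since $\phi(x)$ is one.

Suppose we are in case III. Then $a,b\notin Y$, so $x\neq a,b$. Let $K$ be the
stabilizer of $\Lambda$ in $H$. An element of $H$ taking one point of $\Lambda$
to another lies in $K$, so $K$ has finitely many orbits in $\Lambda$. As $K$
preserves $\phi$, it fixes $a$ and $b$. It therefore acts on
$\Lambda\setminus\{a,b\}\cong k^*$ by multiplications. Its orbits there are the
cosets of a subgroup of finite index in $k^*$, so they are infinite. Thus the
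closed set $Y$ contains infinitely many points of $\Lambda$, hence all of
$\Lambda$. This contradicts $a\notin Y$.\done

\begin{remark}{\rm This proves Theorem 1. The proofs in \cite{gio,gio3} also
climb from the cell $B$ by means of minimal parabolic subgroups, but they
follow individual orbits. Working with a closed set removes the need for reduced
decompositions, subexpressions and the action of $W$ on orbits. The last of
these is the reason for excluding characteristic $2$ in those proofs
(see \cite[\S 3]{cost2}).}
\end{remark}

\section{Dimension estimates}

We now bound the dimension of $\B_w$ from above. For $w=1$ the bound holds for
every class. The statement and its proof by means of a variety of triples are
due to Steinberg \cite{St}.

\begin{lemma}\label{steinberg}
We have $\dim\O+2\dim\B_1\leq 2N$.
\end{lemma}
\Pf Let $Z$ be the variety of triples $(y,x,x')\in\O\times\B\times\B$ such that
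$y$ fixes $x$ and $x'$. Projection to $\O$ gives $\dim Z=\dim\O+2\dim\B_1$.

Now project to $\B\times\B$. This variety is the union of the $G$-orbits of the
points $(B,\w B)$, $w\in W$, which have dimension $N+\ell(w)$. The fibre over
$(B,\w B)$ is $\O\cap TU_w$. Embed $G$ in some $GL_n(k)$ so that $B$ is upper
triangular and $T$ is diagonal. If $tv\in\O$ with $t\in T$ and $v\in U_w$, the
entries of $t$ are eigenvalues of $g$, so there are only finitely many
possibilities for $t$. The fibre thus has dimension at most
$\dim U_w=N-\ell(w)$, and $\dim Z\leq 2N$.\done

\begin{lemma}\label{upper}
Assume that every value of $\phi$ is an involution. Then, whenever
$\B_w\neq\emptyset$,
$$\dim\O+2\dim\B_w\leq 2N+d(w).$$
\end{lemma}
\Pf We use induction on $\ell(w)$. The case $w=1$ is Lemma \ref{steinberg}. If
$w\neq1$, choose a simple reflection $s=s_\alpha$ with $sw<w$, and let $u\neq w$
be the shortest element of $\langle s\rangle w\langle s\rangle$. By assumption,
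case III of Lemma \ref{line} does not occur. Every $s$-line meeting $\B_w$
therefore meets $\B_u$. So $\B_w\subset(\B_u)^s$ and
$$\dim\B_w\leq\dim\B_u+1.$$
It remains to check that $d(w)=d(u)+2$. In case I we have $w=su$ and
$u\alpha=\alpha$. Then $w$ agrees with $u$ on $\alpha^\perp$ and
$w\alpha=-\alpha$, so the length and the rank each increase by $1$. In case II
we have $w=sus$, so the length increases by $2$ and the rank is unchanged.\done

\begin{remark}{\rm The steps $u\mapsto su$ and $u\mapsto sus$ are those of
Richardson and Springer \cite[\S 3]{RS}, and $\frac12d(w)$ is their length of
the involution $w$. For a spherical class a step that raises the dimension of a
$B$-orbit may leave its Bruhat cell unchanged; this gives rise to the stationary
points of \cite[\S 3]{gio}. They do not affect Lemma \ref{upper}, because its
proof descends in $W$, and a descent is available for every $w\neq 1$.}
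\end{remark}

\section{The dense $B$-orbit}

Since $\O$ is irreducible, there is a unique $w_\O\in W$ such that
$\O\cap Bw_\O B$ is dense, and hence open, in $\O$. The last ingredient is the
following lemma, which is \cite[Theorem 5]{ccc}; see also \cite[\S 2]{lu}. We
write $B.y$ for the $B$-conjugacy class of $y$ and $B_y$ for its centralizer in
$B$.

\begin{lemma}\label{lower}
Let $w\in W$. If $y\in\w B$, then $B_y\subset T^wU_w$. Every $B$-orbit in $BwB$
has dimension at least $d(w)$.
\end{lemma}
\Pf Let $y=\w c$ with $c\in B$, and let $b\in B_y$. Then
$\w^{-1}b\w=cbc^{-1}\in B$, so $b=tv$ with $t\in T$ and $v\in U_w$. Reading the
same equation modulo $U$ gives $\w^{-1}t\w=t$. Hence $B_y\subset T^wU_w$, and
this group has codimension $d(w)$ in $B$. Every $B$-orbit in $BwB$ meets $\w B$,
which proves the second assertion.\done

\begin{theorem}\label{main}
Let $w=w_\O$. The following are equivalent.
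\begin{enumerate}
\item[{\rm (a)}] The class $\O$ is spherical.
\item[{\rm (b)}] The class $\O$ meets only Bruhat cells of involutions.
\item[{\rm (c)}] $\dim\O=\ell(w)+\rk(1-w)$.
\end{enumerate}
When they hold, $\O\cap BwB$ is the dense $B$-orbit.
\end{theorem}
\Pf That (a) implies (b) is Theorem \ref{involutions}.

Assume (b). The set $\B_w$ is nonempty and open in $\B$, so $\dim\B_w=N$. Lemma
\ref{upper} gives $\dim\O\leq d(w)$, and Lemma \ref{lower} gives
$\dim\O\geq d(w)$. This is (c).

Assume (c). By Lemma \ref{lower}, every $B$-orbit in $\O\cap BwB$ has dimension
$\dim\O$, so it is open and dense in $\O$. Hence there is exactly one such
orbit, and (a) holds.\done

This proves Theorem 2. The descriptions of $w_\O$ and of the generic stabilizer
given in \cite{gio} now follow as well. For $\Pi\subset\Delta$ let $w_\Pi$ be
the longest element of the subgroup generated by the reflections in $\Pi$, and
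let $w_0=w_\Delta$.

\begin{corollary}
Let $\O$ be spherical, let $w=w_\O$ and let
$\Pi=\{\alpha\in\Delta~|~w\alpha=\alpha\}$. Then $w=w_0w_\Pi$, and
$(B_y)^\circ=(T^w)^\circ U_w$ for every $y\in\O\cap\w B$.
\end{corollary}
\Pf We have $\dim B.y=\dim\O=d(w)$, so the two groups in the inclusion
$B_y\subset T^wU_w$ have the same dimension. This gives the second assertion.

Let $\alpha\in\Delta$ with $w\alpha$ positive and put $s=s_\alpha$. Then $ws>w$,
and also $sw>w$ because $w$ is an involution. So $u=w$ in Lemma \ref{line} for
any $s$-line meeting $\B_w$. As $\O\subset\overline{BwB}$, no value of $\phi$ is
longer than $w$. We are thus in case I, and $\alpha\in\Pi$.

We conclude as in \cite[Proposition 3.5]{results}. If $\alpha\in\Pi$, then
$ww_\Pi\alpha=w_\Pi\alpha$ is negative. If $\alpha\in\Delta\setminus\Pi$, then
$w\alpha$ is negative, and it is not in ${\mathbb Z}\Pi$ because $w$ fixes
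${\mathbb Z}\Pi$ pointwise. So the root
$ww_\Pi\alpha\in w\alpha+{\mathbb Z}\Pi$ is negative too. Hence
$ww_\Pi=w_0$.\done

\begin{remark}{\rm Lu \cite[\S 2]{lu} proves that (a) implies (c) by showing,
with the Killing form, that the Lie algebra of $B_y$ is that of $T^wU_w$. In
characteristic zero, and for this implication alone, her argument is shorter
than ours. It starts from the identity
${\rm Lie}(G)={\rm Lie}(B)+{\rm Lie}(G_y)$, where $G_y$ is the centralizer of
$y$. In positive characteristic this identity is not a formal consequence of the
density of $B.y$. The proof above counts only dimensions of varieties, so
separability plays no part in it.}
\end{remark}

\end{document}
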